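\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\cT}{\mathcal T}
\newcommand{\half}{\tfrac12}
\newtheorem{result}{Result}

\begin{document}

\title{Mixed braid-monoid vertex models\\ with a charge conjugation seam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We close the mixed $SU(N)$ vertex model with an arbitrary outer automorphism
of $sl(N)$, which makes the alternating chain integrable on rings of odd
length. The whole spectrum is determined, with multiplicities, and is written
in nested Bethe ansatz form. For $N=2n+1$ it equals that of the $Osp(1|2n)$
model, whose non-Hermitian Hamiltonian is thereby proved to have real
eigenvalues.
\end{abstract}

\section{Introduction}

A vertex model may carry different representations on different lines and
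still be solvable. What is needed is that any three of its lines satisfy the
Yang-Baxter equation
\begin{equation}\label{YB}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}
This freedom has produced impurity models \cite{AJ}, alternating spin chains
\cite{DW} and chains mixing the two fundamental representations of $SU(3)$
\cite{AR}. Martins \cite{M} derived the weights of the mixed $SU(N)$ model from
the braid-monoid algebra and solved it with periodic boundary conditions.
Ribeiro and Martins \cite{RM} extended the solution to arbitrary twist
matrices, and the alternating $SU(4)$ chain reappeared in superconformal
Chern-Simons theory \cite{MZ}. For $SU(N)$ chains with such boundary conditions
there are now also completeness theorems \cite{MTV,CLV} and a separation of
variables \cite{MN,RV}.

All these twists are inner automorphisms of $sl(N)$. For $N\ge3$ the
automorphism group has a second component, containing charge conjugation. A
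horizontal line that crosses such a seam returns in the conjugate
representation, so the usual transfer matrix cannot be formed. Conjugation has
been studied as a reflection at the ends of open chains \cite{SNP}, but we know
of no solution of the closed model. It is a natural one, since it is what the
alternating chain becomes when the number of sites is odd.

Here we construct this model and find its spectrum for every $N\ge3$, every
length $L$, every mixture of the two kinds of sites and every outer twist. The
solution is complete in a strong sense, which \cite{M} does not address: a
finite system of polynomial equations has exactly $N^L$ solutions, and these
are the eigenvalues with their multiplicities. This includes the homogeneous,
$O(N)$ invariant point. We then show that all eigenvalues have Bethe ansatz
form, with equations of the folded type studied in \cite{FHR,TS}. Finally we
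prove that for $N=2n+1$ the model is isospectral to the graded $Osp(1|2n)$
model \cite{KU}, and deduce that the energies of the latter are real. For
$Osp(1|2)$, reality was noted without proof in \cite{TR}, and completeness was
checked for $L\le4$ in \cite{NE}.

Section 2 defines the transfer matrix and the Hamiltonian. The fusion relations
are derived in section 3, and section 4 shows that they determine the spectrum.
Section 5 solves them by Bethe ansatz, and section 6 treats the $Osp(1|2n)$
chain.

\section{Braid-monoid transfer matrix}

Let $V=\mathbb C^N$ with $N\ge 3$, and put $\kappa=N/2$ and
$n=\lfloor\kappa\rfloor$. The braid and the monoid are
$b=\sum e_{ac}\otimes e_{ca}$ and $E=\sum e_{ac}\otimes e_{ac}$. Up to a change
of basis, the two $\cL$-operators of \cite{M} are
\begin{equation}
\cL(u)=u+b,\qquad \tL(u)=u+\kappa-E .
\end{equation}
A \emph{line} $\ell$ is a copy of $V$ with a rapidity and an orientation $\pm$,
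and $\bar\ell$ is the reversed line. For lines with rapidities $u,u'$ we set
$R_{\ell\ell'}=\cL(u-u')$ if the orientations agree, and
$R_{\ell\ell'}=\tL(u-u')$ otherwise. Equation (\ref{YB}) holds for all
orientations \cite{M,MZ}, and we have the unitarity relations
$\cL(u)\cL(-u)=1-u^2$ and $\tL(u)\tL(-u)=\kappa^2-u^2$.

A \emph{bundle} is a sequence of lines. The rules
$R_{XX',Y}=R_{XY}R_{X'Y}$ and $R_{X,YY'}=R_{XY'}R_{XY}$ extend (\ref{YB}) and
unitarity to bundles. The sites form a bundle of $L$ lines with arbitrary
orientations and rapidities $z_1,\dots,z_L$, and we write
$P(u)=\prod_j(u-z_j)$. A twist $K\in SL(N)$ acts as $K$ on positive lines and
as $K^{-t}=(K^t)^{-1}$ on negative ones, so it commutes with every $R$. The
monodromy matrix of a bundle $X$ is $\cT_X=K_XR_{XL}\cdots R_{X1}$. We call a
subspace of the space of $X$ \emph{invariant} if it is preserved by $K_X$ and
by all $R_{X\ell}$. By unitarity it is then preserved by all $R_{\ell X}$.

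Let $X$ consist of positive lines. Denote by $S_X$ the operator $R_{X\bar X}$
with each factor $\tL(w)$ replaced by $1-E/(w+\kappa)$. Let $\Pi$ exchange the
spaces of $X$ and $\bar X$, and put $\Phi_X=\Pi S_X$. For an invariant subspace
$U$ we define
\begin{equation}\label{TU}
T_U=\tr_{U\otimes U}\big[\Phi_X\,\cT_X\cT_{\bar X}\big].
\end{equation}
The transfer matrix of the model is the case of one line of rapidity $u$,
\begin{equation}\label{tau}
\tau(u)=\tr_{12}\big[b_{12}S_{12}\,\cT_1(u)\bar\cT_2(u)\big],
\qquad S=1-E/\kappa,\quad S^2=1 ,
\end{equation}
where $\bar\cT$ belongs to the reversed line. Thus the horizontal line winds
twice around the cylinder, is reversed each time it meets the seam, and crosses
itself once.

Commutativity follows from a general observation. Let $W$ be an invariant
subspace of a bundle $Z$, and let $\Phi$ act on $W$ with
\begin{equation}\label{int}
\Phi R_{Z\ell}=f_\ell R_{Z\bar\ell}\,\Phi ,\qquad f_\ell f_{\bar\ell}=1,
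\end{equation}
for some scalars $f_\ell$. Take $Y=\ell\bar\ell$, with $\ell$ positive and of
rapidity $v$. Passing $\Phi$ through $R_{ZY}$ reverses both lines of $Y$, and
by (\ref{YB}) passing $\Phi_\ell$ reverses them again. Hence
$\Phi\otimes\Phi_\ell$ commutes with $R_{ZY}$, and
\[
R_{ZY}(\Phi\cT_Z)(\Phi_\ell\cT_Y)=(\Phi_\ell\cT_Y)(\Phi\cT_Z)R_{ZY}.
\]
Since $R_{ZY}$ is invertible for generic $v$, the operator $\tr_W[\Phi\cT_Z]$
commutes with $\tau(v)$. By (\ref{YB}), $\Phi_X$ satisfies (\ref{int}) with
$Z=X\bar X$ and $f_\ell=1$. So every $T_U$ commutes with $\tau(v)$, and in
particular $[\tau(u),\tau(v)]=0$. Moreover
$\Phi_X\cT_X\cT_{\bar X}=\cT_{\bar X}\cT_X\Phi_X$, so $T_U$ is unchanged if all
sites are reversed and $K$ is replaced by $K^{-t}$. When we look at a given
site we may therefore assume that it is positive.

To obtain a local Hamiltonian, take $K=1$, $z_j=0$ and alternating orientations
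$+,-,+,\dots$. Put
$\mathcal W_j(u)=b_{12}S_{12}\cL_{1j}(u)\tL_{2j}(u)$. The involution
$b_{12}S_{12}$ conjugates $\cL_{1j}\tL_{2j}$ into $\tL_{1j}\cL_{2j}$. For even
$L$, the trace $\tr_{12}[\mathcal W_L\cdots\mathcal W_1]$ is therefore the
product of the transfer matrix of \cite{M} and its conjugate. For odd $L$ it is
$\tau(u)$. Using $S_{12}b_{1j}S_{2j}=b_{1j}$ and $E_{2j}b_{1j}=E_{2j}E_{12}$ we
find $\mathcal W_j(u)=\kappa\pi_j\,(1+u\,h_{12j}+O(u^2))$, with
\[
\pi_j=b_{12}b_{1j},\qquad
h_{12j}=S_{2j}b_{1j}S_{2j}+\frac{S_{2j}}{\kappa}
=\frac1\kappa+b_{1j}-\frac{\{E_{12},E_{2j}\}}{\kappa}.
\]
This is the three-site regularity condition of \cite{GP}. The operator
$\tau(0)$ is $\kappa^L$ times the shift by two sites, and
$h_{12j}\pi_{j-1}\pi_{j-2}=\pi_{j-1}\pi_{j-2}h_{j-2,j-1,j}$. For odd $L\ge3$ we
get $\tau(0)^{-1}\tau'(0)=L/\kappa+H$, where
\begin{equation}\label{H}
H=\sum_{j=1}^L\Big(b_{j,j+2}-\frac2N\{E_{j,j+1},E_{j+1,j+2}\}\Big)
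\end{equation}
with periodic indices. This is the Hermitian Hamiltonian of the alternating
chain, now on a ring of odd length.

\section{Fusion relations}

Put $m=\lceil\kappa\rceil$ and $\kappa_k=\kappa-k+1$. For $k\le m$ consider the
positive bundle with rapidities $u,u-1,\dots,u-k+1$. Since $\cL(-1)=b-1$, the
exterior power $\wedge^k$ of $V$ is invariant \cite{KRS}. For one further line
$\ell$ write $b_i=b_{i\ell}$, $E_i=E_{i\ell}$, $F=\sum b_i$ and
$\bar F=\sum E_i$. On $\wedge^k\otimes V$ we have $b_ib_j=-b_j$ and
$E_iE_j=-E_i$ for $i\ne j$. By induction on $k$, the fused operators are then
scalar multiples of
\[
\cL^{(k)}(u)=u+F,\qquad \tL^{(k)}(u)=u+\kappa_k-\bar F ,
\]
the scalars being $\prod_{i=1}^{k-1}(u-i)$ and
$\prod_{i=1}^{k-1}(u-i+\kappa+1)$. Let $t_k(u)$ be the trace (\ref{TU}) built
from $\cL^{(k)}$ and $\tL^{(k)}$. It is a polynomial of degree at most $2L$,
and
\begin{equation}\label{t0}
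t_0(u)=P(u)P(u+\kappa+1),\qquad t_1=\tau,\qquad
T_{\wedge^k}(u)=t_k(u)\prod_{i=1}^{k-1}t_0(u-i)\quad(k\ge1).
\end{equation}

We first compute the restriction $S_k$ of $S_X$ to $\wedge^k\otimes\wedge^k$,
by the method of \cite{MK}. Let $A\in gl(N)$ act as $A$ on the first factor and
as $-A^t$ on the second. The space splits into irreducible modules $V_j$, with
$0\le j\le\min(k,N-k)$, of highest weights $(1^j,0,\dots,0,(-1)^j)$. Let $F$
refer to the first factor and $\bar F$ to the second, and put
$\Omega=F-\bar F$. By (\ref{YB}), $S_k$ solves
\begin{equation}\label{Seq}
S_k\,\cL^{(k)}(u)\tL^{(k)}(u)=\tL^{(k)}(u)\cL^{(k)}(u)\,S_k .
\end{equation}
The term linear in $u$ shows that any solution commutes with $\Omega$, so it is
a scalar on each $V_j$. From $F^2=k-(k-1)F$ and $\bar F^2=(N-k+1)\bar F$ we
obtain
\[
\{\cL^{(k)},\tL^{(k)}\}=2u(u+\kappa_k)-k+(2u+N-k+1)\Omega+\Omega^2 .
\]
Hence any solution anticommutes with $[F,\bar F]$. This commutator equals
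$[C,F]$, where $C=\sum e_{ac}\otimes e_{ac}$ acts on the two exterior powers.
On $V_j$ the operator $C$ is a constant minus $j(N+1-j)$, and these values are
distinct. The entries of $F$ map $V_j$ into $V_{j-1}+V_j+V_{j+1}$. Their block
from $V_j$ to $V_{j+1}$ is nonzero, because otherwise $V_0+\dots+V_j$ would be
a proper submodule for $gl(N)\oplus gl(N)$. So the scalars alternate in sign,
and (\ref{Seq}) has only one solution up to a factor.

For $k\le\kappa$ all monoids annihilate the highest vector of $V_k$. Therefore
\begin{equation}\label{Sk}
S_k=(-1)^{k-j}\quad\text{on }V_j .
\end{equation}
This remains true for $k=n+1$ when $N$ is odd. Indeed, at fixed $k$ the
braid-monoid relations give the eigenvalue on $V_0$ as a rational function of
$N$, regular at odd $N\ge k$, and it equals $(-1)^k$ for all $N\ge2k$.

We can now find the coefficient $c_k$ of $u^{2L}$ in $t_k$, for $k\le n$. Put
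$g=K^{-t}K$. The trace of $\Pi(K\otimes K^{-t})$ on $\wedge^k\otimes\wedge^k$
is $\tr\wedge^kg$. This operator commutes with the injections
$\alpha\otimes\beta\mapsto\sum_a(v_a\wedge\alpha)\otimes(v_a\wedge\beta)$,
where $v_a$ is the standard basis. Its trace on $V_j$ is thus
$\tr\wedge^jg-\tr\wedge^{j-1}g$, and (\ref{Sk}) shows that $c_k$ is the
coefficient of $y^k$ in
\begin{equation}\label{ck}
\frac{1-y}{1+y}\,\det(1+yg).
\end{equation}

The sequence of the $t_k$ is closed by the Hodge map
$*:\wedge^k\to\wedge^{N-k}$. It exchanges $K$ with $K^{-t}$ and satisfies
$*F=(1-\bar F)*$ and $*\bar F=(1-F)*$. So it turns $\cL^{(k)}(u)$ and
$\tL^{(k)}(u)$ into $\tL^{(N-k)}(u+\kappa-k)$ and $\cL^{(N-k)}(u+\kappa-k)$.
For odd $N$, the map $*\otimes*$ turns $S_n$ into $-S_{n+1}$, by (\ref{Sk}).
For even $N$, the operator $\Pi(*\otimes*)$ solves (\ref{Seq}), so
$\Pi S_n=\theta^2\,{*}\otimes{*}$ for a constant $\theta\ne 0$. It follows that
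\begin{equation}\label{close}
t_{n+1}(u)=-t_n(u-\half)\quad(N\text{ odd}),\qquad
t_n(u)=s(u)^2\quad(N\text{ even}).
\end{equation}
Here $s(u)=\theta\tr_{\wedge^n}[*\,\cT(u)]$ is built from $\cL^{(n)}$ and
$\tL^{(n)}$. It has the form $cu^L+\cdots$ with $c^2=c_n$, and it commutes with
$\tau(v)$ because $*$ satisfies (\ref{int}).

Next we evaluate these operators at special points. For the rest of this
section $g$ has distinct eigenvalues and the $z_j$ are far apart. Transposition
on the sites sends $\cL^{(k)}(u)$ to $-\tL^{(k)}(-\kappa_k-u)$, and conversely.
After exchanging the two auxiliary spaces this gives the crossing relation
\begin{equation}\label{cross}
t_k(u;z,K)^t=t_k(-\kappa_k-u;-z,K^{-t}).
\end{equation}
For a positive site $j$ write $\cT_1(z_j)=A_1b_{1j}B_1$ and
$\bar\cT_2(z_j)=\kappa\bar A_2S_{2j}\bar B_2$. We have
$S_{12}A_1\bar A_2=\bar A_2A_1S_{12}$ and $S_{12}b_{1j}S_{2j}=b_{1j}$, so
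\begin{equation}\label{scat}
\tau(z_j)=\kappa\tr_{12}[\bar A_1A_2b_{12}b_{1j}B_1\bar B_2]
=\kappa\,B_j\bar A_j\bar B_jA_j .
\end{equation}
By (\ref{cross}), $\tau(z_j-\kappa)$ is the same product in reverse order, with
opposite arguments and inverted twists. Unitarity then gives
\begin{equation}\label{inv}
\tau(z_j)\tau(z_j-\kappa)=t_0(z_j-1)\,t_0(z_j-\kappa).
\end{equation}

Now split the bundle of $k\ge2$ lines into its first line $X$ and the rest
$X'$, and let $U=V\otimes\wedge^{k-1}$. Let $\Gamma$ be the normalized crossing
that carries $X'$ past $\bar X$, followed by the exchange of their spaces. By
unitarity $\Phi_{XX'}=\Gamma^{-1}(\Phi_X\otimes\Phi_{X'})\Gamma$. Since
$\Gamma$ also reorders the monodromies,
\[
T_U(u)=\tau(u)\,T_{\wedge^{k-1}}(u-1).
\]
At $u=z_j$ we have $\cL_{1j}(0)\cL_{2j}(-1)=(b_{12}-1)b_{1j}$, so $\cT_{XX'}$
maps $U$ into $\wedge^k$. The operator under the trace in $T_U(z_j)$ therefore
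maps $U\otimes U$ into $U\otimes\wedge^k$, and $U\otimes\wedge^k$ into
$\wedge^k\otimes\wedge^k$. Hence $T_U(z_j)=T_{\wedge^k}(z_j)$. In terms of
$\hat x_j=\tau(z_j)/t_0(z_j-1)$ we obtain, for $1\le k\le m$,
\begin{equation}\label{fus}
t_k(z_j)=\hat x_j\,t_{k-1}(z_j-1),\qquad
\hat x_j\,t_k(z_j-\kappa_k)=t_{k-1}(z_j-\kappa_k).
\end{equation}
The first identity uses (\ref{t0}). The second follows from the first by
(\ref{cross}) and (\ref{inv}).

When all $|z_i-z_j|$ tend to infinity, (\ref{scat}) shows that $\hat x_j$ tends
to $-g$ acting on site $j$, or to $-KK^{-t}$ if the site is negative. So
\emph{on an open set of parameters the $\hat x_j$ have $N^L$ distinct joint
eigenvalues}. Their joint eigenvectors are then eigenvectors of all the
$t_k(u)$ and of $s(u)$.

For even $N$, (\ref{close}) and (\ref{fus}) give
$s(z_j)=\pm\hat x_js(z_j-1)$ on each of these vectors, and the same limit fixes
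the sign. The trace of $*\wedge^nK$ is proportional to
$(\sum_av_a\wedge Kv_a)^n$, that is, to ${\rm Pf}(K-K^t)$. Its logarithmic
derivative along $K\mapsto Ke^{\epsilon A}$ is $\tr[(1-g^{-1})^{-1}A]$. For a
positive site this gives
\[
s(z_j+w)\Big/\prod_{i\ne j}(z_j-z_i)\ \longrightarrow\
c\,\big(w+(1-g^{-1})^{-1}\big).
\]
With this normalization $s(z_j)-\hat x_js(z_j-1)$ tends to the invertible
matrix $2c(1-g^{-1})^{-1}$. The sign is therefore minus.

\section{Completeness}

Identities at the inhomogeneities have been used to characterize the spectrum
of ordinary $SU(N)$ chains in \cite{CYSW,MN}. We write ours as congruences, so
that they keep their meaning when the $z_j$ coincide. The unknowns are a
polynomial $x(u)$ of degree less than $L$, polynomials
$t_k(u)=c_ku^{2L}+\cdots$ for $1\le k<\kappa$ and, for even $N$, a polynomial
$s(u)=cu^L+\cdots$. With $t_0$ given by (\ref{t0}), the equations are, modulo
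$P(u)$,
\begin{gather}
t_k(u)\equiv x(u)\,t_{k-1}(u-1),\quad
x(u)\,t_k(u-\kappa_k)\equiv t_{k-1}(u-\kappa_k)\qquad(1\le k<\kappa),
\label{F1}\\
t_n(u-\half)\equiv-x(u)\,t_n(u-1)\qquad(N\text{ odd}),\label{F2}\\
s(u)\equiv-x(u)\,s(u-1),\quad s(u)s(u-1)\equiv-t_{n-1}(u-1)
\qquad(N\text{ even}).\label{F3}
\end{gather}
These are $NL$ equations for $NL$ coefficients. If $t_m$ is defined by
(\ref{close}) and $t_{-1}=0$, then (\ref{F1}) holds for all $0\le k\le m$.
Section 3 gives $N^L$ distinct solutions on an open set of parameters. From now
on $K$ is arbitrary, and we assume only that
\begin{equation}\label{NR}
2(z_i-z_j)\notin\{1,2,\dots,N\}\quad\text{for all }i,j.
\end{equation}
In particular the homogeneous model is allowed.

The main point is that no solution can escape to infinity. Take a sequence of
solutions whose parameters converge to a point satisfying (\ref{NR}). We pass
to subsequences freely. Put $\nu_k=\max(1,\|t_k\|)$ and
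$\rho_k=\nu_k/\nu_{k-1}$. Eliminating $x$ from (\ref{F1}) gives
\[
t_k(u)t_k(u-1)\equiv t_{k+1}(u)t_{k-1}(u-1)
\]
both modulo $P(u)$ and modulo $P(u+\kappa-k)$.

Let $1\le k<\kappa$ with $k\ne\kappa-1$, and suppose that
$\rho_k/\rho_{k+1}\to\infty$. Then $\nu_k\to\infty$, and $t_k/\nu_k$ tends to a
nonzero polynomial $f$ of degree less than $2L$. The product $f(u)f(u-1)$ is
divisible by $P(u)$ and by $P(u+\kappa-k)$. If $z$ is a root of $P$ of
multiplicity $\mu$, then $f$ has at least $\mu$ zeros in $\{z,z-1\}$ and at
least $\mu$ in $\{z-\kappa+k,z-\kappa+k-1\}$. By (\ref{NR}) and $k\ne\kappa-1$,
all these points, for all distinct roots $z$, are different. So $f$ has $2L$
zeros, which is impossible. We conclude that $\rho_k=O(\rho_{k+1})$. For odd
$N$, (\ref{close}) bounds $\rho_{n+1}$, and hence all the $t_k$.

For even $N$ we must still bound $s$ and $\rho_{n-1}$. We have
$\|s\|^2=O(\nu_{n-1})$. Otherwise, by (\ref{F3}), $s/\|s\|$ would tend to a
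nonzero polynomial of degree less than $L$ with $L$ zeros. Suppose that
$\rho_{n-1}\to\infty$, and let $f=\lim t_{n-1}/\nu_{n-1}$, which again has
degree less than $2L$. Since $\kappa_{n-1}=2$, (\ref{F1}) gives
$f(u)f(u-2)\equiv0$ modulo $P$. If $s=0$ along the sequence, then also
$f(u-1)\equiv0$, and $f$ has $2L$ zeros. Otherwise let $h=\lim s/\|s\|$.
Eliminating $x$ between (\ref{F1}) and (\ref{F3}) yields
\[
f(u)h(u-1)\equiv f(u-2)h(u)\equiv0,\qquad
f(u-1)\equiv\text{const}\cdot h(u)h(u-1).
\]
Let $\alpha,\beta$ be the orders of $h$ at $z$ and $z-1$. If
$\alpha+\beta\ge\mu$, then $f$ has $\mu$ zeros at $z-1$ and $\mu$ more in
$\{z,z-2\}$. If $\alpha+\beta<\mu$, its orders at $z,z-1,z-2$ are at least
$\mu-\beta$, $\alpha+\beta$ and $\mu-\alpha$. In every case $f$ has $2L$ zeros,
a contradiction.

Finally $x$ is bounded, because $x\equiv t_1(u)/t_0(u-1)$ and $t_0(u-1)$ is
prime to $P$. The set of solutions is thus a compact affine variety, hence
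finite, and it stays locally bounded as the parameters vary. For a square
holomorphic system this has a standard consequence \cite{GH}. The number $d$ of
solutions, counted with multiplicity, is locally constant, and symmetric
polynomials in the solutions are holomorphic in the parameters. Our parameter
set is connected, so $d$ is constant, and $d\ge N^L$.

For the opposite bound we use Bernstein's theorem \cite{BE}. The number of
isolated zeros in $(\mathbb C^*)^r$ of $r$ Laurent polynomials, counted with
multiplicity, is at most the mixed volume of polytopes containing their
exponents. The normalization is such that $r$ equal polytopes give $r!$ times
their volume. The mixed volume is multilinear, and a unit coordinate segment
$I_j$ can be removed from it by projecting the other polytopes along $I_j$.

Take distinct $z_j$ and put $x_j=x(z_j)$. These numbers are nonzero, by the
second congruence (\ref{F1}) with $k=1$. Equations (\ref{F1}) determine $t_k$
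from $t_{k-1}$ by interpolation. So $t_k$ is a Laurent polynomial in the $x_j$
with exponents in $kO_L$, where $O_r$ is the unit $\ell^1$ ball in
$\mathbb R^r$, of normalized volume $2^r$. For odd $N$, the $j$-th equation
(\ref{F2}) has its exponents in $nO_L+I_j$. Hence
\[
d\le\sum_{r=0}^L\binom Lr(2n)^r=N^L .
\]
For even $N$, choose $L$ affine coordinates for $s$ that vanish at no solution,
and let $\Delta_L$ be the standard simplex in their exponents. Equations
(\ref{F3}) give the polytopes $\Delta_L+I_j$, together with $L$ copies of the
convex hull of $2\Delta_L$ and $(n-1)O_L$. Consider a term of the expansion
with $r$ simplices and $L-r$ segments. The segments leave $r$ of the variables
$x_j$. The simplices stand for $r$ generic affine equations, which leave $L-r$
coordinates of $s$. The term is thus the normalized volume of the convex hull
of $2\Delta_{L-r}$ and $(n-1)O_r$, and
\[
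d\le\sum_{r=0}^L\binom Lr2^{L-r}(2n-2)^r=N^L .
\]

So $d=N^L$. On the open set of section 3 we therefore have, for all $u_i$ and
$\alpha_i$,
\[
\det\Big(y-\sum_i\alpha_i\tau(u_i)\Big)
=\prod_{\rm solutions}\Big(y-\sum_i\alpha_it_1(u_i)\Big).
\]
Both sides are holomorphic in the parameters, so they agree wherever (\ref{NR})
holds. We have proved the following.

\begin{result}
Let $N\ge3$ and $K\in SL(N)$, and assume (\ref{NR}). The system
(\ref{F1})--(\ref{F3}) has exactly $N^L$ solutions, counted with multiplicity.
Their components $t_1(u)$ are the eigenvalues of the family $\tau(u)$, counted
with algebraic multiplicity.
\end{result}

In particular the spectrum depends on $K$ only through the eigenvalues of $g$.
In contrast to the periodic model, it does not depend on how many sites are of
each kind. By continuity these two statements hold for all $z_j$.

\section{Bethe ansatz solution}

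The matrix $g$ is similar to its inverse and has determinant one. Its
eigenvalues are therefore $\zeta_1^{\pm1},\dots,\zeta_n^{\pm1}$, together with
$1$ if $N$ is odd. For even $N$, (\ref{ck}) gives
$c_n=\prod_a(\zeta_a+\zeta_a^{-1}-2)$, and we choose square roots such that
$c=\prod_a(\zeta_a^{1/2}-\zeta_a^{-1/2})$.

The system (\ref{F1})--(\ref{F3}) makes sense for any monic $P$ and any
$N\ge1$. We solve it by a B\"acklund transformation in the spirit of
\cite{KLWZ}, which here raises $N$ by two. Let $x',t'_k,s'$ solve the system
for $N-2$, with a monic polynomial $q$ in place of $P$ and with twists
$\zeta_2,\dots,\zeta_n$. Write $\zeta=\zeta_1$ and suppose that
\begin{equation}\label{step}
\zeta P(u+1)+x'(u)P(u)\equiv0\pmod{q(u)} .
\end{equation}
Suppose also that $P(u)$ is prime to $P(u+1)q(u)q(u-1)$, and that $q(u)$ is
prime to $q(u+\kappa-k)$ for $1\le k<\kappa$. For $0\le k<\kappa$ put
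$v=u+\kappa_k$ and
\[
\hat t_k(u)=\frac{P(v)t'_k(u)+\zeta^{-1}P(v-1)t'_{k-1}(u)}{q(v-1)},\qquad
\check t_k(u)=\frac{P(u)t'_k(u)+\zeta P(u+1)t'_{k-1}(u-1)}{q(u)} .
\]
Both are polynomials, by (\ref{step}) and (\ref{F1}) for the smaller system.
With the convention that terms of negative index vanish, define
\begin{equation}\label{back}
t_k(u)=\frac{P(u)\hat t_k(u)+\zeta P(u+1)\hat t_{k-1}(u-1)}{q(u)}
=\frac{P(v)\check t_k(u)+\zeta^{-1}P(v-1)\check t_{k-1}(u)}{q(v-1)} .
\end{equation}
The two expressions expand into the same four terms. For $k=0$ they give $t_0$.
For $k\ge1$ their denominators are coprime, so $t_k$ is a polynomial. Its
coefficient of $u^{2L}$ is $c'_k+(\zeta+\zeta^{-1})c'_{k-1}+c'_{k-2}=c_k$. For
even $N$ we also put
\[
s(u)=\frac{\zeta^{1/2}P(u+1)s'(u-1)-\zeta^{-1/2}P(u)s'(u)}{q(u)},
\]
which is a polynomial $cu^L+\cdots$ by (\ref{step}) and (\ref{F3}). Lastly let
\begin{equation}\label{x}
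x(u)\equiv\zeta\,\frac{P(u+1)q(u-1)}{P(u-1)q(u)}\pmod{P(u)} .
\end{equation}

These polynomials solve the system for $N$ and $P$. Indeed, modulo $P(u)$,
(\ref{back}) gives
\begin{align*}
q(u)t_k(u)&\equiv\zeta P(u+1)\hat t_{k-1}(u-1),\\
q(u-1)t_k(u-1)&\equiv P(u-1)\hat t_k(u-1),\\
q(u-1)t_k(u-\kappa_k)&\equiv\zeta^{-1}P(u-1)\check t_{k-1}(u-\kappa_k),\\
q(u)t_k(u-\kappa_{k+1})&\equiv P(u+1)\check t_k(u-\kappa_{k+1}),
\end{align*}
and (\ref{F1}) follows. For odd $N$, the relation $t'_n(u)=-t'_{n-1}(u-\half)$
implies $\check t_n(u-\half)=-\zeta\hat t_n(u-1)$, which gives (\ref{F2}). For
even $N$, (\ref{F3}) follows from the definition of $s$ and from
$q(u)\hat t_{n-1}(u-1)\equiv P(u+1)s'(u-1)^2$.

The recursion starts at $N=1$ or $N=2$. For $N=1$ the solution is (\ref{x})
with $\zeta=-1$ and $q(u)=P(u+\half)$. For $N=2$ it is (\ref{x}) with $q=Q^2$,
where $Q(u)Q(u-1)$ is prime to $P$ and $Q$ satisfies Baxter's equation
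\[
s(u)Q(u)=\zeta^{1/2}P(u+1)Q(u-1)-\zeta^{-1/2}P(u)Q(u+1).
\]

To collect the steps, introduce monic polynomials $q_0=P,q_1,\dots,q_n$, with
$q_n=Q^2$ for even $N$. Extend them and the twists by
\begin{equation}\label{fold}
q_{N-a}(u)=q_a(u+\kappa-a),\qquad \zeta_{N+1-a}=\zeta_a^{-1},\qquad
\zeta_{n+1}=-1\ \text{ if $N$ is odd}.
\end{equation}
Iterating (\ref{back}) with $k=1$, we find that $t_1$ equals
\begin{equation}\label{Lam}
\Lambda(u)=P(u)P(u+\kappa)\left[\sum_{a=1}^N\zeta_a
\frac{q_{a-1}(u+1)\,q_a(u-1)}{q_{a-1}(u)\,q_a(u)}
-2\,\frac{Q(u+1)Q(u-1)}{Q(u)^2}\right],
\end{equation}
where the last term is present only for even $N$. The conditions (\ref{step})
become the nested Bethe ansatz equations: for $1\le a<\kappa$,
\begin{equation}\label{B1}
\zeta_a\,q_{a-1}(u+1)q_a(u-1)q_{a+1}(u)
+\zeta_{a+1}\,q_{a-1}(u)q_a(u+1)q_{a+1}(u-1)\equiv0\pmod{q_a},
\end{equation}
and for even $N$ also
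\begin{equation}\label{B2}
\zeta_n\,q_{n-1}(u+1)Q(u-1)-q_{n-1}(u)Q(u+1)\equiv0\pmod{Q}.
\end{equation}
We call a solution \emph{admissible} if, for $0\le a<\kappa$, the polynomial
$q_a(u)$ is prime to
\[
q_a(u+1)\,q_{a+1}(u)\,q_{a+1}(u-1)\prod_{a\le k<\kappa}q_a(u+\kappa-k).
\]
Every step above then applies. By Result 1, (\ref{Lam}) is an eigenvalue.

It remains to show that there are enough solutions. Take the $z_j$ with no
difference in $\half\mathbb Z$. Put $\epsilon_p=\zeta_p/\zeta_{p+1}$ for
$1\le p<N$, except that $\epsilon_n=\zeta_n$ for even $N$, and let all these
numbers be small. Choose a label $a_j\in\{1,\dots,N\}$ for each site. We
introduce unknowns $w_{j,p}$ near $z_j$ for $1\le p<a_j$, put $w_{j,0}=z_j$,
and set
\[
r_p(u)=\prod_{j:\,a_j>p}(u-w_{j,p}),\qquad
q_p(u)=r_p(u)\,r_{N-p}(u+p-\kappa).
\]
These polynomials obey (\ref{fold}), with $Q=r_n$ for even $N$. Under
(\ref{fold}), equation (\ref{B1}) for $a$ is equivalent to the same equation
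for $N-a$. So it suffices to impose the equation of level $p$ at each
$w_{j,p}$, and we solve it for the twist in the form $\epsilon_p=G_{j,p}$.

Fix $j$. Put $d_p=w_{j,p}-w_{j,p-1}$ for $p<a_j$, and $d_p=1$ for $p\ge a_j$.
Collecting the small factors in (\ref{B1}) and (\ref{B2}), we find that
$G_{j,p}$ is a regular nonvanishing function times $d_p/d_{p+1}$. There are two
exceptions, both for even $N$, where this ratio is replaced by
\[
\frac{d_{n-1}(d_n+d_{n+1})}{d_n^2}\quad(p=n-1),\qquad
\frac{d_{n+1}^2}{(d_n+d_{n+1})\,d_{n+2}}\quad(p=n+1).
\]
We take as coordinates $\xi_{j,p}=d_p/d_{p+1}$, except that
$\xi_{j,n-1}=d_{n-1}d_{n+1}/d_n^2$ for even $N$. The $d_p$ are monomials in
these coordinates. In all cases $G_{j,p}$ is $\xi_{j,p}$ times a function that
is holomorphic and nonzero at $\xi=0$. The inverse function theorem gives a
solution with $|\xi_{j,p}|\asymp|\epsilon_p|$.

Since $d_p/d_{p+1}$ is small for $p<a_j$, the $w_{j,p}$ of one site are
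distinct, and so the solution is admissible. By (\ref{x}),
$|x(z_j)|\asymp|\zeta_1/d_1|\asymp|\zeta_{a_j}|$. The $N^L$ choices of labels
therefore give different $x$, and hence different $\Lambda$.

The existence of $N^L$ admissible solutions with $\deg q_a\le2L$ and distinct
$\Lambda$ is a constructible condition on $(\zeta,z)$. It holds on an open set
in the usual topology, hence on a dense Zariski open set. Any other parameter
is a limit of such points, and each of its eigenvalues is a limit of their
eigenvalues. Normalize the unknown polynomials to unit norm and take a
convergent subsequence. The limits are nonzero, and (\ref{Lam})--(\ref{B2})
pass to the limit. We arrive at the following.

\begin{result}
For all $K$ and $z_j$, every eigenvalue of $\tau(u)$ has the form (\ref{Lam})
for a solution of (\ref{B1}), (\ref{B2}) with $\deg q_a\le2L$. Under
(\ref{NR}), every admissible solution gives an eigenvalue. For generic
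parameters the $N^L$ eigenvalues are distinct, and all come from admissible
solutions.
\end{result}

For the Hamiltonian (\ref{H}) we have $P=u^L$ and $\zeta_1=\dots=\zeta_n=1$. If
the roots of $q_1$ in an admissible solution are $-\half+i\lambda_k$, then
(\ref{F1}) and (\ref{x}) give the energy
$L-\sum_k(\lambda_k^2+\frac14)^{-1}$.

\section{The $Osp(1|2n)$ chain}

For $N=2n+1$, equations (\ref{B1}) are those of \cite{M} for $L$ sites of each
kind, with a diagonal twist, restricted to configurations that are symmetric
under the reflection of the Dynkin diagram. This folding is known to produce
the Bethe equations of the $Osp(1|2n)$ model \cite{TS}. We now show that the
two models have exactly the same spectrum. This may be seen as a lattice
counterpart of the correspondence between $so(2n+1)$ and $osp(1|2n)$
representations \cite{RS}.

In this section $V$ has one bosonic and $2n$ fermionic states. The operators
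$b$ and $E$ are the graded braid and monoid of \cite{M}, with $bE=Eb=E$ and
$E^2=(2-N)E$. The $R$-matrix \cite{KU} and the transfer matrix are
\[
R(u)=(u+\kappa)(u-b)+uE,\qquad
\tau^{\rm osp}(u)=-{\rm Str}_0\big[D_0R_{0L}(u-z_L)\cdots R_{01}(u-z_1)\big],
\]
where $D={\rm diag}(\zeta_1,\dots,\zeta_n,1,\zeta_n^{-1},\dots,\zeta_1^{-1})$.

The operator $R(-1)$ is proportional to the projector $p$ on symmetric
traceless tensors. So the space $W_k$ of graded symmetric traceless $k$-tensors
is invariant for the rapidities $u,\dots,u-k+1$. On $W_k\otimes V$, for
distinct $i,j,l$, the braid-monoid relations give
\[
b_ib_j=b_j,\quad E_iE_j=E_i,\quad b_iE_j=b_jE_i,\quad
b_lb_iE_j=b_iE_j,\quad E_ib_j=E_lb_iE_j=0 .
\]
Put $J=\sum_{i<j}b_iE_j$. By induction on $k$, the product
$R_{1\ell}(u)\cdots R_{k\ell}(u-k+1)$ equals
$\prod_{i=1}^{k-1}(u-i)(u-i+\kappa+1)$ times
\[
R^{(k)}(u)=u(u+\kappa_k)-(u+\kappa_k)F+u\bar F-J .
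\]
The same relations give $\Omega^2=k+(k-1)F+(k-1-N)\bar F-2J$. With
$w=u-(k-1)/2$ we obtain the quadratic form familiar from \cite{FIKK},
\begin{equation}\label{quad}
R^{(k)}(u)=(w+\kappa)(w-\Omega)+\half\Omega^2
+\tfrac14\big(k(N-k)-N-1\big).
\end{equation}
Here $\Omega=F-\bar F$ is the split Casimir operator of $osp(1|2n)$, so it
depends only on the module structure of $W_k$.

For $0\le k\le N$, let $t_k$ be $(-1)^k$ times the twisted supertrace over
$W_k$ built from $R^{(k)}$. These operators commute with
$t_1=\tau^{\rm osp}$, and $t_0$ is as in (\ref{t0}). The space $W_k$ consists
of the harmonic polynomials of degree $k$ in one commuting variable $y$ and
$2n$ anticommuting ones. Such a polynomial is freely determined by its value
and its $y$-derivative at $y=0$. Thus
$W_k\cong\wedge^k\mathbb C^{2n}\oplus\wedge^{k-1}\mathbb C^{2n}$ as a graded
$Sp(2n)$-module.

It follows that the leading coefficients of the $t_k$ are given by (\ref{ck}).
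It also follows that $W_{N-k}$ and $W_k$ have the same graded character.
Finite-dimensional $osp(1|2n)$-modules are completely reducible \cite{DH}, so
the two modules are isomorphic, and (\ref{quad}) gives
\begin{equation}\label{dual}
t_{N-k}(u+\kappa-k)=-t_k(u).
\end{equation}

The product $R_{1j}(0)R_{2j}(-1)$ is proportional to $p_{12}b_{1j}$. At $u=z_j$
the monodromy therefore maps $V\otimes W_{k-1}$ into $W_k$. For widely
separated $z_j$ this gives the first identity (\ref{fus}) for all
$1\le k\le N$. Together with (\ref{dual}), these identities are (\ref{F1}) and
(\ref{F2}). Since $R(0)=-\kappa b$, the operator $\hat x_j$ tends to $-D_j$ at
large separations. We thus obtain $N^L$ distinct solutions, which by Result 1
are all of them. Hence $\tau^{\rm osp}$ and $\tau$ have the same spectrum on an
open set of parameters, and therefore everywhere.

Now take $z_j=0$, $K=1$, $D=1$ and $L\ge2$. The logarithmic derivative of
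$\tau^{\rm osp}$ at $u=0$ is $L/\kappa+H^{\rm osp}$, where
\begin{equation}\label{Hosp}
H^{\rm osp}=-\sum_{j=1}^L\Big(b_{j,j+1}+\frac2NE_{j,j+1}\Big).
\end{equation}
In the mixed model, (\ref{cross}) gives
$\tau(u)^\dagger=\tau(-\kappa-\bar u)$. Every eigenvalue therefore satisfies
$\overline{\Lambda(u)}=\Lambda(-\kappa-\bar u)$. By Result 1 and (\ref{F1}) it
also satisfies
\[
\Lambda(u)\Lambda(u-\kappa)\equiv(u^2-1)^L(u^2-\kappa^2)^L\pmod{u^L}.
\]
These two relations show that $\Lambda'(0)/\Lambda(0)$ and its complex
conjugate are both equal to $-\Lambda'(-\kappa)/\Lambda(-\kappa)$. This proves
our last statement.

\begin{result}
For $N=2n+1$, the families $\tau^{\rm osp}(u)$ and $\tau(u)$ have the same
eigenvalues with the same algebraic multiplicities, for all $\zeta_a$ and
$z_j$. Results 1 and 2 therefore hold for the $Osp(1|2n)$ model. The
Hamiltonian (\ref{Hosp}) has real spectrum for all $n\ge1$ and $L\ge2$. For odd
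$L\ge3$ it is isospectral to the Hermitian Hamiltonian (\ref{H}).
\end{result}

For $L=3$ this can be checked by hand in the braid-monoid algebra. Both
(\ref{H}) and (\ref{Hosp}) have the levels $0$, $\pm3$, $2-2/N$ and $-1-8/N$.

Two remarks delimit what has been shown. First, an inadmissible solution of the
Bethe equations is not guaranteed to give an eigenvalue. The exact criterion at
special parameters, including the homogeneous point, is the system of Result 1.
Second, our results concern eigenvalues and their multiplicities. We have not
constructed nested Bethe vectors, and we have not proved that (\ref{Hosp}) is
diagonalizable. An explicit similarity transformation between (\ref{H}) and
(\ref{Hosp}) would settle the latter question for odd $L$.

\end{document}
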